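\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newcommand{\pow}{\mathscr{P}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cube}{\mathcal{Q}}
\newcommand{\Seq}{\mathrm{Seq}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\title{A short proof that $C_p(X)$ can be Menger at infinity for non-discrete $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella and Hern\'andez-Guti\'errez showed that, for the countable space $\xi(\filt)$ determined by a free filter $\filt$, the space $C_p(\xi(\filt))$ has a Menger remainder exactly when $\filt^+$ is Menger. We prove this in two paragraphs, by writing the set of discontinuous functions as the projection of an $F_\sigma$ subset of the product of $\filt^+$ with a cube. The same argument gives a consistent example without isolated points.
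\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{Menger} if, whenever $\mathcal{U}_0,\mathcal{U}_1,\dots$ are open covers of it, it can be covered by taking finitely many sets from each $\mathcal{U}_n$. A Tychonoff space $Z$ is \emph{Menger at infinity} if $\beta Z\setminus Z$ is Menger. This weakening of \v Cech-completeness was studied by Aurichi and Bella \cite{AB}.

Let $C_p(X)$ denote the subspace of $\mathbb{R}^X$ formed by the continuous functions. It is \v Cech-complete only for countable discrete $X$ \cite[I.3.3]{Ar}. Bella, Tokg\"oz and Zdomskyy asked whether the same holds for being Menger at infinity \cite[Question 6.1]{BTZ}. Bella and Hern\'andez-Guti\'errez showed that it need not.

\begin{thm}\cite[Theorem 1.3]{BH}\label{main}
Consistently, and in particular under $\mathfrak{d}=\mathfrak{c}$, the space $C_p(X)$ is Menger at infinity for some countable regular space $X$ that is not discrete.
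\end{thm}

They deduce this from a ZFC characterization, which is Theorem \ref{char} below. Their proof first replaces $C_p(X)$ by a space of sequences converging to $0$ along a filter $\filt$, using a homeomorphism from \cite{M1}. It then builds two Cantor schemes to compare that space with the power $\filt^\omega$, and finally passes from $\filt^\omega$ back to $\filt$. We know of no other proof. Krupski \cite{Kr} later identified the filters involved as the strong $P$-filters, but he quotes \cite{BH} for the connection with function spaces.

We prove both directions of the characterization without any of these three steps. The point is that the discontinuity of a function is witnessed by a single $\filt$-positive set, and that being a witness for a given $\varepsilon$ is a closed relation. The witness does not have to determine the function, so real numbers never have to be coded by sets.

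The tools are old. Projecting a closed relation is a form of the familiar fact that compact-valued upper semicontinuous maps preserve the Menger property; see \cite{Zd} for its use with semifilters. Placing a filter in its function space by means of characteristic functions is standard; compare \cite{LMP,M2}. From \cite{BH} we keep the space $X$, the idea of working in a cube and setting aside its pseudoboundary, and the set-theoretic input.

The proof is in Section \ref{example}. In Section \ref{questions} we observe that it also gives a consistent positive answer to \cite[Question 4.4]{BH}.

\section{Preliminaries and notation}

\subsection{The Menger property}
We need three standard facts.
\begin{enumerate}[label=(\roman*)]
\item Compact spaces are Menger. Closed subspaces, continuous images and countable unions of Menger spaces are Menger.
\item If $Y$ is Menger and $K$ is compact, then $Y\times K$ is Menger.
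\item \cite[Corollary 1.6]{AB} For any compactification $bZ$ of $Z$, the space $Z$ is Menger at infinity if and only if $bZ\setminus Z$ is Menger.
\end{enumerate}
Fact (i) is immediate from the definition. For (ii), given open covers $\mathcal{U}_n$ of $Y\times K$, apply the Menger property of $Y$ to the covers formed by the open $W\subset Y$ such that finitely many members of $\mathcal{U}_n$ cover $W\times K$. For (iii), the canonical surjection $q:\beta Z\to bZ$ satisfies $q^{-1}[bZ\setminus Z]=\beta Z\setminus Z$. So $\beta Z\setminus Z$ maps onto $bZ\setminus Z$, and the graph of this map is a closed copy of $\beta Z\setminus Z$ in $\beta Z\times(bZ\setminus Z)$. Now use (i) and (ii).

\subsection{Filters}
We give $\pow(\omega)$ the topology of $2^\omega$. Filters are proper, and a filter on $\omega$ is \emph{free} if it contains every cofinite set. The family of \emph{positive} sets of a filter $\filt$ is
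$$
\filt^+=\{A\subset\omega:\omega\setminus A\notin\filt\}.
$$
It contains $\filt$, is closed under supersets, and equals $\filt$ if $\filt$ is an ultrafilter.

Canjar \cite{Ca} proved that under $\mathfrak{d}=\mathfrak{c}$ there is a free ultrafilter whose Mathias forcing adds no dominating real. Chodounsk\'y, Repov\v s and Zdomskyy \cite{CRZ} proved that a free filter has this property exactly when it is Menger. This yields the following, on which \cite{BH} also relies.

\begin{prop}\label{exist}
If $\mathfrak{d}=\mathfrak{c}$, then $\filt^+$ is Menger for some free filter $\filt$ on $\omega$.
\end{prop}

For completeness, a direct proof is recalled at the end of Section \ref{example}.

\subsection{The Hilbert cube}\label{cube}
Let $X$ be a countably infinite Tychonoff space and let $\cube=[-1,1]^X$. Composition with a homeomorphism $\mathbb{R}\to(-1,1)$ identifies $C_p(X)$ with the set of continuous functions $X\to(-1,1)$. Such functions take arbitrary prescribed values in $(-1,1)$ on a finite set, so they are dense in $\cube$. Thus $\cube$ is a compactification of $C_p(X)$, with remainder $B\cup D$, where
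$$
B=\bigcup_{x\in X}\{f\in\cube:\lvert f(x)\rvert=1\},\qquad
D=\{f\in\cube: f\text{ is discontinuous}\}.
$$
The set $B$ is $\sigma$-compact. By (iii), $C_p(X)$ is Menger at infinity if and only if $B\cup D$ is Menger.

\section{The example}\label{example}

For a free filter $\filt$ on $\omega$, let $\xi(\filt)$ be the space $\omega\cup\{\infty\}$ in which the natural numbers are isolated and the neighborhoods of $\infty$ are the sets $F\cup\{\infty\}$ with $F\in\filt$. It is countable, Hausdorff, zero-dimensional and not discrete.

\begin{thm}\cite[Theorem 3.2]{BH}\label{char}
For every free filter $\filt$ on $\omega$, the family $\filt^+$ is Menger if and only if $C_p(\xi(\filt))$ is Menger at infinity.
\end{thm}

\begin{proof}
We use the notation of Section \ref{cube} with $X=\xi(\filt)$. By the definition of the topology, $D=\bigcup_{k\in\omega}D_k$, where
$$
D_k=\bigl\{f\in\cube:\{n\in\omega:\lvert f(n)-f(\infty)\rvert\geq 2^{-k}\}\in\filt^+\bigr\}.
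$$

Suppose that $\filt^+$ is Menger. The set
$$
E_k=\bigcap_{n\in\omega}\bigl\{\pair{A,f}\in\filt^+\times\cube:\ n\notin A\ \text{ or }\ \lvert f(n)-f(\infty)\rvert\geq2^{-k}\bigr\}
$$
is closed in $\filt^+\times\cube$, so it is Menger by (i) and (ii). Since $\filt^+$ is closed under supersets, the projection of $E_k$ to $\cube$ is exactly $D_k$. By (i), each $D_k$ is Menger, and hence so is $B\cup D$.

Conversely, suppose that $B\cup D$ is Menger. For $A\subset\omega$, let $e(A)\in\cube$ take the value $\frac12$ on $A$ and $0$ on $X\setminus A$. Then $e$ embeds the compact space $\pow(\omega)$ in $\cube\setminus B$, and $e(A)\in D$ if and only if $A\in\filt^+$. Therefore $\filt^+$ is homeomorphic to $e[\pow(\omega)]\cap(B\cup D)$, which is closed in $B\cup D$ and so is Menger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\mathfrak{d}=\mathfrak{c}$, which holds for instance under CH. Take $\filt$ from Proposition \ref{exist}. By Theorem \ref{char}, $X=\xi(\filt)$ is as required.
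\end{proof}

This completes the argument that replaces the one in \cite{BH}. For readers who prefer not to quote results about forcing, we add a proof of the known Proposition \ref{exist}. It is Canjar's construction in the language of covers; closely related versions appear in \cite{GHM} and \cite[Section 2]{MRZ}.

\begin{proof}[Proof of Proposition \ref{exist}]
List in type $\mathfrak{c}$ all arrays $\pair{U_{n,m}:n,m\in\omega}$ of open subsets of $\pow(\omega)$ that increase with $m$. We build an increasing chain of free filters, starting with the cofinite filter and taking unions at limits. For each array we adjoin one compact set of generators. The filter $\G$ reached at any stage is then a union of compact sets $\mathcal{L}_i$, $i\in I$, with $\lvert I\rvert<\mathfrak{c}=\mathfrak{d}$, because intersection and union are continuous operations on $\pow(\omega)$. Let $\pair{U_{n,m}}$ be the array for this stage.

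\emph{Case 1: there are $n\in\omega$ and $A\in\G^+\setminus\bigcup_mU_{n,m}$.} Adjoin $A$ to $\G$.

\emph{Case 2: otherwise.} The compact sets $\K_{n,m}=\{A\subset\omega:\omega\setminus A\notin U_{n,m}\}$ decrease with $m$, and $\bigcap_m\K_{n,m}\subset\G$. For all $i$ and $n$ there is $m=h_i(n)$ such that
\begin{equation}\tag{$*$}
A_0\cap\dots\cap A_n\not\subset n\quad\text{for all }\pair{A_0,\dots,A_n}\in\mathcal{L}_i\times(\K_{n,m})^n.
\end{equation}
Indeed, the tuples violating $(*)$ form compact sets that decrease with $m$, and these have empty intersection because $\G$ is a free filter. As $\lvert I\rvert<\mathfrak{d}$, there is $g\in\omega^\omega$ such that, for each $i$, we have $g(n)\geq h_i(n)$ for infinitely many $n$. Put $\K=\bigcap_n\K_{n,g(n)}$. Applying $(*)$ for these $n$, with repeated entries, shows that a member of $\mathcal{L}_i$ and finitely many members of $\K$ always have infinite intersection. So we may adjoin $\K$ to $\G$.

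Let $\filt$ be the union of the chain. Suppose that $\filt^+$ is covered by each of the families $\mathcal{U}_n$ of open subsets of $\pow(\omega)$, which we may take to be countable. Let $U_{n,m}$ be the union of the first $m$ members of $\mathcal{U}_n$. Case 1 did not occur for this array, since $\filt\subset\filt^+$. Let $g$ and $\K\subset\filt$ be given by Case 2. If $A\in\filt^+$, then $\omega\setminus A\notin\K$, so $A\in U_{n,g(n)}$ for some $n$. Hence $\filt^+$ is Menger.
\end{proof}

\section{Questions}\label{questions}

Question 4.4 of \cite{BH} asks for a countable regular example that is \emph{crowded}, that is, has no isolated points. The proof of Theorem \ref{char} handles countably many limits along $\filt$ as easily as one. We apply it to the well-known filter version of the Arhangel'ski\u\i--Franklin space \cite{AF}. Let $\Seq(\filt)$ be the set $\omega^{<\omega}$, where $U$ is open if $\{n:s^\frown n\in U\}\in\filt$ for all $s\in U$.

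\begin{prop}
If $\filt$ is a free filter on $\omega$ and $\filt^+$ is Menger, then $X=\Seq(\filt)$ is a countable, regular, crowded space with $C_p(X)$ Menger at infinity.
\end{prop}

\begin{proof}
Since $\filt$ is free, singletons are closed and not open. Given an open set $U$ and $s\in U$, let $V$ consist of those $t\supset s$ such that every sequence $u$ with $s\subset u\subset t$ lies in $U$. Then $V$ is open and $s\in V\subset U$. It is also closed, since a sequence outside $V$ has no immediate successor in $V$ other than possibly $s$. So $X$ is zero-dimensional and Tychonoff.

By the definition of the topology, $f\in\cube$ is discontinuous if and only if
$$
\{n\in\omega:\lvert f(s^\frown n)-f(s)\rvert\geq2^{-k}\}\in\filt^+
$$
for some $s\in X$ and $k\in\omega$. For fixed $s$ and $k$, these functions form the projection of a closed subset of $\filt^+\times\cube$, namely the set $E_k$ with $f(s^\frown n)-f(s)$ in place of $f(n)-f(\infty)$. Thus $B\cup D$ is again a countable union of Menger spaces.
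\end{proof}

In particular, a crowded example exists under $\mathfrak{d}=\mathfrak{c}$. Our argument does not decide whether an extra axiom is needed.

\begin{ques}\cite[Question 4.2]{BH}
Can a free filter with a Menger family of positive sets be constructed in ZFC?
\end{ques}

Such a filter would be a non-meager $P$-filter \cite[Corollary 4.1]{BH}. As far as we know, the existence of those in ZFC remains open.

\begin{thebibliography}{99}

\bibitem{Ar} A. V. Arhangel'ski\u\i, \emph{Topological function spaces}, Kluwer, Dordrecht, 1992.

\bibitem{AF} A. V. Arhangel'ski\u\i\ and S. P. Franklin, \emph{Ordinal invariants for topological spaces}, Michigan Math. J. 15 (1968), 313--320.

\bibitem{AB} L. F. Aurichi and A. Bella, \emph{When is a space Menger at infinity?}, Appl. Gen. Topol. 16 (2015), 75--80.

\bibitem{BH} A. Bella and R. Hern\'andez-Guti\'errez, \emph{A non-discrete space $X$ with $C_p(X)$ Menger at infinity}, arXiv:1809.05508.

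\bibitem{BTZ} A. Bella, S. Tokg\"oz and L. Zdomskyy, \emph{Menger remainders of topological groups}, Arch. Math. Logic 55 (2016), 767--784.

\bibitem{Ca} R. M. Canjar, \emph{Mathias forcing which does not add dominating reals}, Proc. Amer. Math. Soc. 104 (1988), 1239--1248.

\bibitem{CRZ} D. Chodounsk\'y, D. Repov\v s and L. Zdomskyy, \emph{Mathias forcing and combinatorial covering properties of filters}, J. Symb. Log. 80 (2015), 1398--1410.

\bibitem{GHM} O. Guzm\'an, M. Hru\v s\'ak and A. Mart\'inez-Celis, \emph{Canjar filters}, Notre Dame J. Form. Log. 58 (2017), 79--95.

\bibitem{Kr} M. Krupski, \emph{Games and hereditary Baireness in hyperspaces and spaces of probability measures}, arXiv:2004.02013.

\bibitem{LMP} D. Lutzer, J. van Mill and R. Pol, \emph{Descriptive complexity of function spaces}, Trans. Amer. Math. Soc. 291 (1985), 121--128.

\bibitem{M1} W. Marciszewski, \emph{On analytic and coanalytic function spaces $C_p(X)$}, Topology Appl. 50 (1993), 241--248.

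\bibitem{M2} W. Marciszewski, \emph{$P$-filters and hereditary Baire function spaces}, Topology Appl. 89 (1998), 241--247.

\bibitem{MRZ} G. Molica Bisci, D. D. Repov\v s and L. Zdomskyy, \emph{Coideals as remainders of groups distinguishing between combinatorial covering properties}, arXiv:2205.00019.

\bibitem{Zd} L. Zdomskyy, \emph{A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. 46 (2005), 525--539.

\end{thebibliography}

\end{document}
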